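# A short proof of global well-posedness for the two-dimensional Boussinesq system with measure forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mucha and Xue proved global existence and uniqueness for the planar Boussinesq system whose heat source is a measure transported by the flow. We prove their theorem by one contraction argument, in Eulerian variables and on the whole time interval. The argument needs less regularity of the data. It also replaces the double-exponential bounds of the original proof by polynomial ones.

## 1. Introduction

On $[0,T]\times\mathbb R^2$ we consider

$$
\begin{cases}
\partial_t\mu+\operatorname{div}(v\mu)=0,\\
\partial_t\theta+\operatorname{div}(v\theta)-\Delta\theta=\mu,\\
\partial_tv+v\cdot\nabla v-\Delta v+\nabla P=\theta e_2,\qquad \operatorname{div}v=0,\\
(\mu,\theta,v)|_{t=0}=(\mu_0,\theta_0,v_0).
\end{cases}\tag{1}
$$

The equations and initial conditions are understood in the sense of distributions. We write $\mathcal M_+$ for the finite nonnegative Radon measures on $\mathbb R^2$, and $L^a_TE$ for $L^a(0,T;E)$. Measurability in time is weak-$*$ for measures and for spaces based on $L^\infty$.

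### The known result

**Theorem 1** (Mucha–Xue [MX, Theorem 1.1]). *Let $0<\sigma<2$ and $p=\frac4{4-\sigma}$. Assume that*

- *$\mu_0\in\mathcal M_+$ is supported in the ball $B_{R_0}(0)$;*
- *$0\le\theta_0\in L^1\cap B^{2-\sigma}_{p,\infty}$;*
- *$v_0\in H^1$ is divergence free and $\omega_0=\operatorname{curl}v_0\in B^{3-\sigma}_{p,\infty}$.*

*Then for every $T>0$ the system (1) has a unique solution with*

$$
\mu\in L^\infty_T\mathcal M_+,\qquad \theta\in L^\infty_T(L^1\cap B^{2-\sigma}_{p,\infty}),\qquad v\in L^\infty_T(H^1\cap W^{1,\infty})\cap L^2_TH^2 .
$$

*Moreover $\theta\ge0$ and $\operatorname{supp}\mu(t)\subset B_{R_0+C_T}(0)$, where $C_T$ depends on $T$ and the norms of the data.*

To my knowledge the proof in [MX] is the only one available. It has three parts.

1. A priori bounds for $\theta$ and $v$ are derived together, using paraproduct estimates and a logarithmic interpolation inequality. They have size $\exp\exp(C(1+T)^8)$.
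2. Existence follows from mollification, a Galerkin scheme and compactness, including compactness in a space of measures.
3. For uniqueness, the whole system is rewritten in Lagrangian coordinates. Thirteen terms are then estimated, using higher regularity of the solution and maximal regularity for a Stokes system with nonzero divergence.

### What is new

We prove the following statement, which contains no Besov spaces. Theorem 1 follows from it by a short linear argument.

**Theorem 2.** *Let $\mu_0\in\mathcal M_+$ and $0\le\theta_0\in L^1\cap L^2$, and let $v_0\in H^1\cap W^{1,\infty}$ be divergence free. Let $N$ be the sum of the norms of the data in these spaces. For every $T>0$ the system (1) has a unique solution with*

$$
\mu\in L^\infty_T\mathcal M_+,\qquad \theta\in L^\infty_T(L^1\cap L^2),\qquad v\in L^\infty_T(H^1\cap W^{1,\infty})\cap L^2_TH^2. \tag{2}
$$

*The measure $\mu(t)$ is the push-forward of $\mu_0$ by the flow of $v$, and $\theta\ge0$. The norms in (2) are at most $C(1+N+T)^n$, with absolute constants $C$ and $n$.*

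Two observations replace the three parts above.

- **The a priori bounds decouple.** Nash's argument bounds $\theta$ in $L^1\cap L^2$ independently of the velocity. Hence $v$ solves the Navier–Stokes equations with a force whose $L^2$ norm is bounded in advance.
- **The measures can be compared directly.** The difference of two transported measures is the divergence of a measure whose mass is controlled by the difference of the velocities. The heat kernel absorbs this derivative.

Existence and uniqueness then come from the same pair of inequalities, (13) below. We use no paraproducts, compactness, change of coordinates or higher-order estimates. The proof covers all $\sigma\in(0,2)$, whereas some steps of [MX], such as those using $L^{2/(1-\sigma)}$, are written for $\sigma<1$.

The individual tools are classical. The smoothing estimate is due to Nash [N]. For divergence-free drifts see [O, CL], and for temperature decay in the unforced Boussinesq system see [BS]. Comparing transported measures through their flows goes back to Dobrushin [D]; see also [CM, MS]. Lemma 5 is a form of the two-dimensional theorem of Leray and Ladyzhenskaya [L], treated by Kato's method [K]. We prove the versions we need.

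## 2. The heat equation

We write $\|\cdot\|_q$ for the $L^q(\mathbb R^2)$ norm, and also use $\|\cdot\|_1$ for the total variation of a measure. Put $m=\|\mu_0\|_1$ and

$$
[f]_{q,\lambda}=\operatorname*{ess\,sup}_{0<t<T}e^{-\lambda t}\|f(t)\|_q,\qquad [f]_q=[f]_{q,0},\qquad \mathcal DF(t)=\int_0^te^{(t-s)\Delta}F(s)\,ds .
$$

Let $G_t$ be the heat kernel and $\mathbb P$ the Leray projector, which is bounded on $L^q$ for $1<q<\infty$.

For $k\in\{0,1\}$ and $1\le q\le r\le\infty$, Young's inequality gives

$$
\|\nabla^ke^{t\Delta}g\|_r\le Ct^{\alpha-1}\|g\|_q,\qquad \alpha=1-\frac k2-\frac1q+\frac1r. \tag{3}
$$

If $\alpha>0$, integration in time gives, for every $\lambda>0$,

$$
[\nabla^k\mathcal DF]_r\le CT^\alpha[F]_q,\qquad [\nabla^k\mathcal DF]_{r,\lambda}\le C\lambda^{-\alpha}[F]_{q,\lambda}. \tag{4}
$$

When $q=1$, $g$ and $F(t)$ may be finite measures. When $1<q<\infty$, we may insert $\mathbb P$ on the left-hand sides.

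We also use the standard $L^2$ theory, which follows from the Fourier transform.

**(H)** Let $s\ge-1$, $w_0\in H^s$ and $F\in L^2_TH^{s-1}$. Then $w=e^{t\Delta}w_0+\mathcal DF$ is the only solution in $L^2_TL^2$ of $\partial_tw-\Delta w=F$, $w(0)=w_0$. It satisfies $w\in C([0,T];H^s)\cap L^2_TH^{s+1}$ and $\partial_tw\in L^2_TH^{s-1}$.

## 3. The system with a prescribed drift

In Sections 3 and 4 the data are as in Theorem 2. A *drift* is a divergence-free field $u\in L^\infty_TW^{1,\infty}$. Given a drift, we solve in turn

$$
\partial_t\mu+\operatorname{div}(u\mu)=0,\qquad\mu(0)=\mu_0, \tag{5}
$$

$$
\theta=e^{t\Delta}\theta_0+\mathcal D\mu-\operatorname{div}\mathcal D(u\theta), \tag{6}
$$

$$
v=e^{t\Delta}v_0+\mathcal D\mathbb P(\theta e_2-v\cdot\nabla v). \tag{7}
$$

A triple in the class (2) solves (1) if and only if $v$ is a drift and (5)–(7) hold with $u=v$. This follows from (H), since finite measures embed in $H^{-2}$, and from the Helmholtz decomposition in $L^2$, which gives $\nabla P=(I-\mathbb P)(\theta e_2-v\cdot\nabla v)$.

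**Lemma 3 (the source).** *Let $X$ be the flow of a drift $u$. Then $\mu(t)=X(t)_\#\mu_0$ is the only solution of (5) in $L^\infty_T\mathcal M_+$.*

*If $\mu_1,\mu_2$ correspond to drifts $u_1,u_2$, then $\mu_1-\mu_2=-\operatorname{div}J$ for a family of vector measures $J(t)$ with*

$$
[J]_{1,\lambda}\le m\,[u_1-u_2]_{\infty,\lambda}\qquad\text{for }\lambda\ge1+[\nabla u_1]_\infty .
$$

*Proof.* The push-forward solves (5) by the chain rule. Uniqueness is the usual duality argument. Let $\nu$ be the difference of two solutions, let $\psi\in C_c^\infty((0,T)\times\mathbb R^2)$, and let $u^\varepsilon$ be a space-time mollification of $u$. Solve $\partial_t\phi^\varepsilon+u^\varepsilon\cdot\nabla\phi^\varepsilon=\psi$, $\phi^\varepsilon(T)=0$, by characteristics. The supports and spatial gradients of the $\phi^\varepsilon$ are uniformly bounded, and $u^\varepsilon\to u$ in $L^1_TL^\infty_{\rm loc}$. Hence

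$$
\iint\psi\,d\nu\,dt=\iint(u^\varepsilon-u)\cdot\nabla\phi^\varepsilon\,d\nu\,dt\longrightarrow0,
$$

so $\nu=0$.

For the second statement, put $Z=X_1-X_2$ and $L=[\nabla u_1]_\infty$. Then $Z$ is bounded, and

$$
\|Z(t)\|_\infty\le\int_0^t\big(L\|Z\|_\infty+\|u_1-u_2\|_\infty\big)\,ds .
$$

Therefore $(\lambda-L)[Z]_{\infty,\lambda}\le[u_1-u_2]_{\infty,\lambda}$. Define $J(t)$ on continuous vector fields $\Psi$ vanishing at infinity by

$$
\langle J(t),\Psi\rangle=\int_{\mathbb R^2}\int_0^1\Psi\big(X_2(t,y)+aZ(t,y)\big)\cdot Z(t,y)\,da\,d\mu_0(y).
$$

Then $\|J(t)\|_1\le m\|Z(t)\|_\infty$, and $\langle J,\nabla\phi\rangle=\langle\mu_1-\mu_2,\phi\rangle$ for every test function $\phi$. ∎

**Lemma 4 (the temperature).** *Let $u$ be a drift, and let $\mu\in L^\infty_T\mathcal M_+$ have constant mass $m$. Then (6) has a unique solution $\theta\in L^\infty_T(L^1\cap L^2)$. It is nonnegative, and*

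$$
\|\theta(t)\|_1=\|\theta_0\|_1+mt,\qquad\|\theta(t)\|_2\le\|\theta_0\|_2+Cm\sqrt t, \tag{8}
$$

*where $C$ is an absolute constant. In particular, these bounds do not depend on $u$.*

*Proof.* By (4), $e^{t\Delta}\theta_0+\mathcal D\mu$ lies in $L^\infty_T(L^1\cap L^2)$. Give this space the norm $[\cdot]_{1,\lambda}+[\cdot]_{2,\lambda}$. The operator $\theta\mapsto\operatorname{div}\mathcal D(u\theta)$ then has norm at most $C[u]_\infty\lambda^{-1/2}$, which is less than $1$ for large $\lambda$. So (6) has a unique solution, and it depends continuously on $\mathcal D\mu$.

*The equation without source.* In the same way, let $\rho(t)=S(t,s)g$ be the solution with no source and with $\rho(s)=g\in L^1\cap L^2$. Suppose $g\ge0$ and $g\ne0$. Since $\operatorname{div}(u\rho)\in L^2(s,T;H^{-1})$, (H) allows us to test the equation with $h=\rho$ and with $h=\min(\rho,0)$. In both cases the drift term is $\frac12\int u\cdot\nabla(h^2)=0$, so

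$$
\frac d{dt}\|h\|_2^2=-2\|\nabla h\|_2^2 .
$$

The second choice shows that $\rho\ge0$. Integrating the integral equation in $x$ then gives $\|\rho(t)\|_1=\|g\|_1$.

The first choice gives $\|\rho(t)\|_2\le\|g\|_2$. We combine it with Nash's inequality

$$
\|\rho\|_2^2\le C\|\rho\|_1\|\nabla\rho\|_2,
$$

which follows by optimizing over $R$ in the Plancherel bound $\|\rho\|_2^2\le CR^2\|\rho\|_1^2+R^{-2}\|\nabla\rho\|_2^2$. For $y=\|\rho\|_2^2$ we obtain $y'\le-c\,y^2/\|g\|_1^2$, that is, $(1/y)'\ge c/\|g\|_1^2$. Hence

$$
\|S(t,s)g\|_2\le C(t-s)^{-1/2}\|g\|_1 .
$$

*The equation with source.* If $\mu\in L^\infty_T(L^1\cap L^2)$, Duhamel's principle gives

$$
\theta(t)=S(t,0)\theta_0+\int_0^tS(t,s)\mu(s)\,ds .
$$

Indeed, the right-hand side solves (6) by Fubini's theorem. Positivity and (8) follow.

For general $\mu$, apply this to $e^{\varepsilon\Delta}\mu$, which is nonnegative and has mass $m$. The conclusions pass to the limit $\varepsilon\to0$, because for $r=1,2$ dominated convergence gives

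$$
[\mathcal D(e^{\varepsilon\Delta}\mu-\mu)]_r\le m\int_0^T\|G_{\tau+\varepsilon}-G_\tau\|_r\,d\tau\longrightarrow0. \qquad ∎
$$

**Lemma 5 (the velocity).** *For $\theta\in L^\infty_TL^2$, equation (7) has a unique solution $v\in L^\infty_TH^1$. It is divergence free. Its norm in*

$$
Y=L^\infty_T(H^1\cap W^{1,4})\cap L^2_TH^2\subset L^\infty_TL^\infty
$$

*is bounded by a fixed polynomial in $N$, $T$ and $[\theta]_2$.*

*Proof.* By the Hölder and Sobolev inequalities,

$$
\|a\cdot\nabla b\|_{3/2}\le\|a\|_6\|\nabla b\|_2\le C\|a\|_{H^1}\|b\|_{H^1}.
$$

For $q\in\{\frac32,2\}$, $r\in\{2,4\}$ and $k\in\{0,1\}$, the exponent $\alpha$ in (4) lies in $[\frac1{12},1]$. Hence, for $0<\tau\le T$,

$$
\|\mathcal D\mathbb P(\theta e_2-a\cdot\nabla b)\|_{L^\infty_\tau(H^1\cap W^{1,4})}\le C(\tau^{1/12}+\tau)\big([\theta]_2+\|a\|_{L^\infty_\tau H^1}\|b\|_{L^\infty_\tau H^1}\big). \tag{9}
$$

This estimate gives uniqueness in $L^\infty_\tau H^1$. By Picard iteration it also gives a divergence-free solution for a time depending only on $\|v_0\|_{H^1}$ and $[\theta]_2$.

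Since $v_0\in H^1\cap W^{1,\infty}\subset W^{1,4}$, (9) shows that any solution in $L^\infty_\tau H^1$ lies in $L^\infty_\tau W^{1,4}$, and so is bounded. Thus $v\cdot\nabla v\in L^\infty_\tau L^2$, and (H) with $s=1$ allows us to test with $v$ and with $-\Delta v$. The nonlinear term vanishes both times. In the second case this is the planar identity

$$
-\int(v\cdot\nabla v)\cdot\Delta v=\int(v\cdot\nabla\omega)\,\omega=0,\qquad\omega=\operatorname{curl}v .
$$

We obtain

$$
\|v(t)\|_2\le\|v_0\|_2+t[\theta]_2,\qquad\|\nabla v(t)\|_2^2+\int_0^t\|\Delta v\|_2^2\,ds\le\|\nabla v_0\|_2^2+t[\theta]_2^2 .
$$

So the solution extends to $[0,T]$. These two inequalities and (9) give the bound in $Y$. ∎

## 4. Proof of Theorem 2

For a drift $u$, let $\mu,\theta,v$ be given by Lemmas 3, 4 and 5, and put $\Phi(u)=v$. By the uniqueness statements in those lemmas, the solutions of (1) in the class (2) correspond exactly to the drifts with $\Phi(u)=u$.

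### Step 1. An invariant set

We claim that there is $A=C(1+N+T)^n$, with $C$ and $n$ absolute, such that for every drift $u$

$$
[\theta]_1+[\theta]_2+\|v\|_Y+[v]_\infty\le A, \tag{10}
$$

$$
[\nabla v]_\infty\le A\,(1+[u]_\infty). \tag{11}
$$

The bound (10) is immediate from Lemmas 4 and 5.

For (11), write $\theta=e^{t\Delta}\theta_0+\eta$. By (6), and (4) with $(k,q,r)=(0,1,4)$ and $(1,2,4)$,

$$
[\eta]_4\le CT^{1/4}\big(m+[u]_\infty[\theta]_2\big).
$$

Equation (7) becomes

$$
v=e^{t\Delta}v_0+t\,e^{t\Delta}\mathbb P(\theta_0e_2)+\mathcal D\mathbb P(\eta e_2-v\cdot\nabla v).
$$

Apply (3) with $(k,q,r)=(1,2,\infty)$ to the second term, and (4) with $(1,4,\infty)$ to the third. This gives

$$
[\nabla v]_\infty\le\|\nabla v_0\|_\infty+C\|\theta_0\|_2+CT^{1/4}\big([\eta]_4+[v]_\infty[\nabla v]_4\big).
$$

Together with (10), this proves (11) after enlarging $C$ and $n$.

Now let

$$
\mathcal K=\{\text{drifts }u:\ [u]_\infty\le A,\ \ [\nabla u]_\infty\le A(1+A)\}.
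$$

By (10) and (11), $\Phi$ maps $\mathcal K$ into itself, and every fixed point of $\Phi$ belongs to $\mathcal K$. The set $\mathcal K$ is nonempty and closed in $L^\infty((0,T)\times\mathbb R^2)$. It is therefore complete for each of the equivalent norms $[\cdot]_{\infty,\lambda}$.

### Step 2. Contraction

Let $u_1,u_2\in\mathcal K$ generate $(\mu_i,\theta_i,v_i)$, $i=1,2$, and write $\delta f=f_1-f_2$. With $J$ from Lemma 3, subtraction in (6) and (7) gives

$$
\begin{aligned}
\delta\theta&=-\operatorname{div}\mathcal D(J+\theta_2\,\delta u)-\operatorname{div}\mathcal D(u_1\,\delta\theta),\\
\delta v&=\mathcal D\mathbb P(\delta\theta\,e_2)-\mathcal D\mathbb P\operatorname{div}(v_1\otimes\delta v+\delta v\otimes v_2).
\end{aligned}\tag{12}
$$

Apply (4) to the four terms on the right, in order, with

$$
(k,q,r)=(1,1,\tfrac43),\quad(1,\tfrac43,\tfrac43),\quad(0,\tfrac43,\infty),\quad(1,4,\infty).
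$$

Each of $[\theta_2]_1$, $[u_1]_\infty$ and $[v_i]_4$ is at most $A$. So for $\lambda\ge1+A(1+A)$,

$$
\begin{aligned}
{}[\delta\theta]_{4/3,\lambda}&\le C\lambda^{-1/4}(m+A)\,[\delta u]_{\infty,\lambda}+C\lambda^{-1/2}A\,[\delta\theta]_{4/3,\lambda},\\
{}[\delta v]_{\infty,\lambda}&\le C\lambda^{-1/4}\,[\delta\theta]_{4/3,\lambda}+C\lambda^{-1/4}A\,[\delta v]_{\infty,\lambda}.
\end{aligned}\tag{13}
$$

All these norms are finite by (10). For $\lambda$ large, depending only on $m$ and $A$, the last term in each line is absorbed by the left-hand side, and

$$
[\delta v]_{\infty,\lambda}\le\tfrac12[\delta u]_{\infty,\lambda}.
$$

By Banach's theorem, $\Phi$ has exactly one fixed point in $\mathcal K$. By Step 1 it has no other fixed point. This proves existence and uniqueness. The remaining assertions of Theorem 2 follow from Lemmas 3 and 4 and from (10)–(11). ∎

## 5. Proof of Theorem 1

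Write $B^s=B^s_{p,\infty}$, with norm $\sup_{j\ge-1}2^{js}\|\Delta_jg\|_p$, where $\Delta_j$ are the inhomogeneous Littlewood–Paley blocks. Note that $1<p<2$ and $2/p=2-\sigma/2$. We use three textbook facts.

**(a)** Bernstein's inequalities [BCD, Lemmas 2.1 and 2.2]. For $1\le q\le r\le\infty$ and $k\in\{0,1\}$,

$$
\|\nabla^k\Delta_jg\|_r\le C2^{j(k+2/q-2/r)}\|\Delta_jg\|_q .
$$

For $j\ge0$ and divergence-free $w$, also $\|\Delta_jw\|_q\le C2^{-j}\|\Delta_j\operatorname{curl}w\|_q$.

**(b)** For $j\ge0$, $\|e^{t\Delta}\Delta_jg\|_p\le Ce^{-c4^jt}\|\Delta_jg\|_p$ [BCD, Lemma 2.4]. Integrating in time, and using (4) for $j=-1$, we get

$$
\|\mathcal DF\|_{L^\infty_TB^{s+2}}\le C(1+T)\|F\|_{L^\infty_TB^s}.
$$

**(c)** For $0<s<1$, $B^s$ is the real interpolation space $(L^p,W^{1,p})_{s,\infty}$ [BL, Theorem 6.2.4]. Hence $\|wg\|_{B^s}\le C\|w\|_{W^{1,\infty}}\|g\|_{B^s}$.

**Reduction to Theorem 2.** By (a),

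$$
\|\Delta_jg\|_2\le C2^{-j(1-\sigma/2)}\|g\|_{B^{2-\sigma}}\qquad(j\ge-1),
$$

$$
\|\Delta_jv_0\|_{W^{1,\infty}}\le C2^{-j(1-\sigma/2)}\|\omega_0\|_{B^{3-\sigma}}\qquad(j\ge0),
$$

and $\|\Delta_{-1}v_0\|_{W^{1,\infty}}\le C\|v_0\|_2$. Since $\sigma<2$, we can sum over $j$. This gives $B^{2-\sigma}\subset L^2$ and $v_0\in W^{1,\infty}$.

So Theorem 2 applies and provides a solution with $\theta\ge0$. The class in Theorem 1 is contained in (2), which proves uniqueness. The flow moves each point by at most $T[v]_\infty$, which proves the statement about the support of $\mu$.

**Regularity of the temperature.** It remains to show that $\theta\in L^\infty_TB^{2-\sigma}$. Recall that

$$
\theta=e^{t\Delta}\theta_0+\mathcal D\mu-\operatorname{div}\mathcal D(v\theta).
$$

The first term lies in $L^\infty_TB^{2-\sigma}$ because $e^{t\Delta}$ is a contraction on $L^p$. By (a), $\|\Delta_j\mu(t)\|_p\le Cm2^{j\sigma/2}$. Thus $\mu\in L^\infty_TB^{-\sigma}$, and (b) puts the second term in $L^\infty_TB^{2-\sigma}$.

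For the third term, $v\theta\in L^\infty_TL^p\subset L^\infty_TB^0$, so (b) gives $\operatorname{div}\mathcal D(v\theta)\in L^\infty_TB^1$.

- If $\sigma\ge1$, then $B^1\subset B^{2-\sigma}$ and we are done.
- If $\sigma<1$, we have shown that $\theta\in L^\infty_TB^1\subset L^\infty_TB^{1-\sigma}$. By (c), $v\theta\in L^\infty_TB^{1-\sigma}$. A second use of (b) gives $\operatorname{div}\mathcal D(v\theta)\in L^\infty_TB^{2-\sigma}$.

This proves Theorem 1. ∎

Each step in this section costs only a factor $C(1+T)$ or $C\|v\|_{L^\infty_TW^{1,\infty}}$, with $C$ depending on $\sigma$. Hence $C_T$ and all the norms in Theorem 1 are bounded by a polynomial in $T$ and the norms of the data.
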